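\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{ccote}[dummy]{}

\newcommand{\bbr}{{\mathbf R}}
\newcommand{\bbz}{{\mathbf Z}}
\newcommand{\bbc}{{\mathbf C}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\mun}{{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Equivariant principal bundles]
{Equivariant principal bundles over manifolds\\ of cohomogeneity at most four}
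\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We classify equivariant principal $G$-bundles over all closed manifolds of
cohomogeneity at most three, in terms of isotropy representations and their
centralizers. Up to cohomogeneity four we determine which isotropy
representations occur; for compact $G$ they form a finite union of linear
families. The bound four is optimal: over an explicit manifold of
cohomogeneity five, the same question is undecidable.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi$ be a compact Lie group acting on a space $X$, and let $G$ be a Lie
group. A \emph{$(\Pi,G)$-bundle} over $X$ is a principal $G$-bundle $E\to X$
together with a lifting of the action to bundle automorphisms. A point $e\in E$
above $x$ determines the \emph{isotropy representation}
$\rho\colon\Pi_x\to G$, by
$$\gamma\cdot e=e\cdot\rho(\gamma).$$
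We study two questions: which collections of isotropy representations come from
a bundle, and how are the bundles with a given collection classified?

Homotopy theory provides a classifying space for $(\Pi,G)$-bundles. Its fixed
point sets are unions of classifying spaces $BZ_\rho$, where $Z_\rho$ is the
centralizer of the image of $\rho$ (see T.~tom Dieck \cite{tD}, R.~Lashof
\cite{La}, W.~L\"uck and B.~Uribe \cite{LU}). Both questions thus belong to
equivariant obstruction theory, and the difficulty is to compute the
obstructions. For compact abelian $G$ they reduce to non-equivariant questions
by \cite{LMS}.

I.~Hambleton and J.-C.~Hausmann \cite[Theorem B and \S 8]{HH1} answered both
questions for $SO(n)$ acting on $S^n$ and, for compact $G$, for cohomogeneity
one manifolds over an interval. There every compatible pair of representations
occurs, and the bundles are counted by double cosets of component groups of
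centralizers. In \cite{HH2} they treated spaces whose orbit map has a section,
using continuous representations of an isotropy groupoid. This description
becomes combinatorial when the orbit space is a graph or $G$ is abelian.
M.~K.~Kim \cite{K1}, \cite{K2} classified equivariant complex vector bundles
over the $2$-sphere and the $2$-torus. D.~Degrijse and I.~Leary \cite{DL} gave
compatible collections of representations, for discrete groups, which come from
no bundle.

In this paper we allow any compact $\Pi$, any Lie group $G$ and any smooth
action on a closed manifold. We answer the second question up to cohomogeneity
three and the first up to cohomogeneity four. We then show that the first
question has no effective answer in cohomogeneity five or more.

Our cocycles are modelled on the complexes of groups of A.~Haefliger
\cite[III.$\mathcal C$]{BH} and on non-abelian cohomology with values in a
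crossed module. They give an explicit evaluation of the obstruction theory
mentioned above. The idea of reducing Hilbert's tenth problem to an extension
problem, through quadratic obstructions, is due to M.~\v Cadek,
M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'\i nek and U.~Wagner \cite{CK}, and
was developed by F.~Manin \cite{Man}. In those papers the equations are encoded
in a varying complex. Here the manifold and the action are fixed, and the
equations are encoded in representations.

The results are stated in Section \ref{S:res} and proved in Sections
\ref{S:pre} to \ref{S:five}. Section \ref{S:ex} contains examples.

\section{Statement of results}\label{S:res}

Let $X$ be a closed smooth $\Pi$-manifold of cohomogeneity $d=\dim X/\Pi$. We
write $\cale(X,G)$ for the set of isomorphism classes of $(\Pi,G)$-bundles over
$X$, and $\calr(K,G)$ for the set of conjugacy classes of continuous
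homomorphisms $K\to G$.

Triangulate $X/\Pi$ so that the orbit type is constant on each open simplex
\cite{Il}. Let $P$ be the finite set of simplices, ordered by inclusion. For
$v\in P$, choose $x_v\in X$ above the barycentre of $v$, and put
$K_v=\Pi_{x_v}$. The isotropy representations at these points determine all the
others. They define a map
$$J\colon\cale(X,G)\to\calr(X,G):=\prod_{v\in P}\calr(K_v,G).$$

In (\ref{atlas}) we extract from the action an \emph{atlas}, which does not
depend on $G$. It consists of
\begin{itemize}
\item homomorphisms $\varphi_{uv}\colon K_v\to K_u$, for $u<v$;
\item elements $k_{uvw}\in K_u$, for $u<v<w$, with
$\varphi_{uv}\varphi_{vw}=k_{uvw}\,\varphi_{uw}\,k_{uvw}^\mun$;
\item elements $\omega_{uvwz}$ of the Lie algebra of $K_u$, for $u<v<w<z$, which
are fixed by $\varphi_{uz}(K_z)$ and satisfy
\begin{equation}\label{eq:omega}
\varphi_{uv}(k_{vwz})\,k_{uvz}=k_{uvw}\,k_{uwz}\exp(\omega_{uvwz}).
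\end{equation}
\end{itemize}

A \emph{representation} $\alpha=(\rho_v,g_{uv})$ of the atlas consists of
homomorphisms $\rho_v\colon K_v\to G$ and elements $g_{uv}\in G$ such that
$\rho_u\varphi_{uv}=g_{uv}\rho_vg_{uv}^\mun$. Put $Z_v=Z_{\rho_v}$. Let $Z_v^0$
be its identity component, and $\tilde Z_v$ the universal covering group of
$Z_v^0$. We regard $\pi_1(Z_v)$ as a central subgroup of $\tilde Z_v$. The
formula $g_{uv}^*\zeta=g_{uv}^\mun\zeta g_{uv}$ defines homomorphisms
$Z_u\to Z_v$ and $\tilde Z_u\to\tilde Z_v$. The elements
\begin{equation}\label{eq:m}
m_{uvw}=g_{uw}^\mun\,\rho_u(k_{uvw})^\mun\,g_{uv}\,g_{vw}
\end{equation}
lie in $Z_w$. Call $\alpha$ \emph{admissible} if they all lie in $Z_w^0$. In that
case $v\mapsto\pi_j(Z_v)$ is a functor $\pi_jZ$ on $P$. Its cohomology
$H^*(P;\pi_jZ)$ is that of the simplicial cochain complex
$C^i(P;\pi_jZ)=\prod_{v_0<\dots<v_i}\pi_j(Z_{v_i})$. For $j=0$ we only use the
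group $H^0$ of compatible families.

Given liftings $\tilde m_{uvw}\in\tilde Z_w$ of the $m_{uvw}$, we set
$\eta_{uvwz}=\Ad(g_{uz}^\mun)\,d\rho_u(\omega_{uvwz})$ and
\begin{equation}\label{eq:o}
o_{uvwz}=\big(\tilde m_{uwz}\cdot g_{wz}^*\tilde m_{uvw}\big)^\mun\,
\exp(\eta_{uvwz})\ \tilde m_{uvz}\,\tilde m_{vwz}\ \in\tilde Z_z .
\end{equation}
We shall see that $o_{uvwz}\in\pi_1(Z_z)$, and that these elements define a class
$o(\alpha)\in H^3(P;\pi_1Z)$ independent of the liftings. The pair
$(\alpha,\tilde m)$ is a \emph{cocycle} if every $o_{uvwz}$ is trivial. Let
$\calh(X,G)$ be the set of cocycles modulo the following two moves.
\begin{itemize}
\item[(M1)] For $h_v\in G$, replace $\rho_v$, $g_{uv}$, $\tilde m_{uvw}$ by
$h_v\rho_vh_v^\mun$, $h_ug_{uv}h_v^\mun$, $h_w\tilde m_{uvw}h_w^\mun$.
\item[(M2)] For $\tilde b_{uv}\in\tilde Z_v$ above $b_{uv}\in Z_v^0$, replace
$g_{uv}$ by $g_{uv}b_{uv}$, and $\tilde m_{uvw}$ by
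$\tilde b_{uw}^\mun\,\tilde m_{uvw}\,(g_{vw}^*\tilde b_{uv})\,\tilde b_{vw}$.
\end{itemize}

\begin{thma}
Let $G$ be any Lie group. There is a map
$\tilde J\colon\cale(X,G)\to\calh(X,G)$, whose components $[\rho_v]$ are those of
$J$, with the following properties.
\begin{enumerate}
\item If $d\le3$, then $\tilde J$ is a bijection.
\item If $d=4$, then $\tilde J$ is surjective, and its fibre above
$[\alpha,\tilde m]$ is a quotient of $H^4(P;\pi_3Z)$.
\item An admissible representation $\alpha$ is part of a cocycle if and only if
$o(\alpha)=0$. The classes of such cocycles then correspond bijectively to the
orbits of an affine action of $H^0(P;\pi_0Z)$ on $H^2(P;\pi_1Z)$.
\end{enumerate}
\end{thma}

When $X/\Pi$ is an interval, this is the double coset theorem of \cite{HH1}; see
(\ref{ex:one}). We do not determine which quotient occurs in Part (ii).

Theorem A tests one representation at a time. The next theorem describes the
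whole image of $J$. Let $\rho\colon K\to G$ be a homomorphism whose image
normalizes a torus $S\subset G$. The continuous maps $\chi\colon K\to S$ for which
$\chi\rho$ is a homomorphism form the abelian group $Z^1(K,S)$ of crossed
homomorphisms. A \emph{linear family} in $\calr(X,G)$ is a family
$$\big([\chi_{v,n}\,\rho_v]\big)_{v\in P},\qquad n\in\Lambda,$$
where $\Lambda$ is a lattice, each $\rho_v(K_v)$ normalizes a torus $S_v$, and
$n\mapsto\chi_{v,n}$ is a homomorphism $\Lambda\to Z^1(K_v,S_v)$. For $G=U(N)$,
the weights in such a family are affine functions of $n$.

\begin{thmb}
If $G$ is compact and $d\le4$, the image of $J$ is a finite union of linear
families.
\end{thmb}

One would like such a description for every $d$. It fails in the strongest
sense as soon as $d=5$.

\begin{thmc}
There is a closed connected $11$-manifold $X$, with an action of
$U(3)\times U(1)$ of cohomogeneity five, which has the following property. For
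every infinite recursively enumerable set $\Omega\subset\bbz$, there are an
integer $N$ and a linear family $(r_k)_{k\in\bbz}$ in $\calr(X,U(N))$ such that
$$r_k\in\operatorname{Im}J\iff k\in\Omega .$$
In particular, for suitable $N$, the image of $J$ is not a finite union of linear
families, and no algorithm decides membership in it. There are manifolds with
the same property in every cohomogeneity $d\ge5$.
\end{thmc}

For complex vector bundles, Theorem A takes a simple form. Call a collection
$(\rho_v)$ \emph{compatible} if $\rho_u\varphi_{uv}$ is conjugate to $\rho_v$
whenever $u<v$.

\begin{cord}
Let $G=U(N)$ and $d\le4$. A compatible collection comes from a bundle if and only
if its class $o\in H^3(P;\pi_1Z)$ vanishes. If moreover $d\le3$, these bundles
correspond bijectively to the elements of $H^2(P;\pi_1Z)$. Here $\pi_1(Z_v)$ is
free abelian on the distinct irreducible constituents of $\rho_v$.
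\end{cord}

\section{Preliminary constructions}\label{S:pre}

We work with topological bundles. By the slice theorem, they are locally pulled
back from bundles $\Pi\times_KG\to\Pi/K$. The covering homotopy theorem
\cite[I.8.15]{tD} therefore applies: over a paracompact base, $\Pi$-homotopic maps
induce isomorphic bundles. We also use E.~Cartan's theorem that $\pi_2$ of every
Lie group is trivial.

\begin{ccote}{\it Stars.}
Let $U_v\subset X$ be the preimage of the open star of $v$. Thus
$U_v\subset U_u$ when $u<v$.

\begin{Lemma}\label{star}
The inclusion $i\colon\Pi x_v\to U_v$ is a $\Pi$-homotopy equivalence, and there
is a $\Pi$-retraction $f_v\colon U_v\to\Pi x_v=\Pi/K_v$.
\end{Lemma}

\begin{proof}
The homotheties of ratio between $\epsilon$ and $1$ about the barycentre of $v$
map each open simplex of the star into itself. By Palais' covering homotopy
theorem \cite[II.7.3]{Br}, they lift to a $\Pi$-homotopy of $U_v$ starting at the
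identity. For small $\epsilon$, this homotopy ends in a tubular neighbourhood of
$\Pi x_v$ contained in $U_v$. Contracting the tube gives a $\Pi$-map
$r\colon U_v\to\Pi x_v$ with $ir\simeq\id$. As a $\Pi$-map of an orbit to itself,
$ri$ is a homeomorphism. Put $f_v=(ri)^\mun r$. Then $i$ has both a left and a
right homotopy inverse.
\end{proof}
\end{ccote}

\begin{ccote}{\it Model bundles.}
Let $Q_v\to U_v$ be the pull-back of $\Pi\to\Pi/K_v$ by $f_v$. It is a
$(\Pi,K_v)$-bundle. For $\rho\colon K_v\to G$, the bundle
$E(\rho)=Q_v\times_\rho G$ has isotropy representation $\rho$ at $x_v$. An element
$g\in G$ with $\rho=g\rho'g^\mun$ gives a \emph{constant} isomorphism
$E(\rho')\to E(\rho)$, namely $[q,h]\mapsto[q,gh]$.

\begin{Lemma}\label{local}
\begin{enumerate}
\item Every bundle over $U_v\times\Delta^j$ is isomorphic to some
$E(\rho)\times\Delta^j$.
\item The inclusion of the constant isomorphisms in the space
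$\Iso(E(\rho'),E(\rho))$ of all isomorphisms is a weak homotopy equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from Lemma \ref{star} and the covering homotopy theorem.
Isomorphisms are the equivariant sections of a locally trivial $\Pi$-bundle over
$U_v$. By Lemma \ref{star}, restricting them to the orbit $\Pi x_v$ is a weak
equivalence. Over the orbit, every isomorphism is constant.
\end{proof}
\end{ccote}

\begin{ccote}\label{atlas}{\it The atlas.}
Let $u<v$ and $\psi\colon K_v\to K_u$. A \emph{$\psi$-map} is a $\Pi$-map
$\theta\colon Q_v\to Q_u$ above the inclusion, such that
$\theta(qk)=\theta(q)\psi(k)$. It amounts to an isomorphism of $(\Pi,K_u)$-bundles
$E(\psi)\to Q_u|U_v$. For $k\in K_u$, the map
$\theta\cdot k^\mun\colon q\mapsto\theta(q)k^\mun$ is a $k\psi k^\mun$-map.

We apply Lemma \ref{local} with $G=K_u$. By Part (i), there are homomorphisms
$\varphi_{uv}$ and $\varphi_{uv}$-maps $\theta_{uv}$. By Part (ii), there are
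elements $k_{uvw}\in K_u$ and paths $\Theta_{uvw}$ of
$\varphi_{uv}\varphi_{vw}$-maps from $\theta_{uv}\theta_{vw}$ to
$\theta_{uw}\cdot k_{uvw}^\mun$.

For $u<v<w<z$, two paths start at $\theta_{uv}\theta_{vw}\theta_{wz}$. The first
uses $\Theta_{uvw}$ and then $\Theta_{uwz}$, and ends at
$\theta_{uz}\cdot(k_{uvw}k_{uwz})^\mun$. The second uses $\Theta_{vwz}$ and then
$\Theta_{uvz}$, and ends at
$\theta_{uz}\cdot(\varphi_{uv}(k_{vwz})k_{uvz})^\mun$. Follow the first backwards
and then the second. By Part (ii), the resulting path is homotopic, with fixed
ends, to
\begin{equation}\label{eq:path}
t\mapsto\theta_{uz}\cdot\big(k_{uvw}k_{uwz}\,\kappa(t)\big)^\mun ,
\end{equation}
where $\kappa$ is a path from $1$ in the centralizer of $\varphi_{uz}(K_z)$ in
$K_u$. The exponential map of the universal cover of a compact connected Lie
group is onto, so we may take $\kappa(t)=\exp(t\omega_{uvwz})$. This defines the
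atlas and proves \eqref{eq:omega}.
\end{ccote}

\begin{ccote}{\it The space $\hat X$.}
Glue the products $U_{v_j}\times\Delta^j$, one for each chain $v_0<\dots<v_j$ in
$P$, by the face maps and the inclusions of stars. Call the result $\hat X$, and
let $\hat X^j$ be the union of the pieces given by chains of length at most $j$.
Then $\hat X=\hat X^d$.

The space $\hat X$ is a subdivision of Segal's space for the cover of $X$ by the
stars of the vertices. The projection $\hat X\to X$ is a $\Pi$-homotopy
equivalence: an invariant partition of unity gives a section, onto which $\hat X$
deforms linearly \cite[Proposition 4.1]{Se}. Hence $\cale(X,G)=\cale(\hat X,G)$.
\end{ccote}

\section{The map $\tilde J$}\label{S:J}

\begin{ccote}{\it Bundles over $\hat X^2$.}
By Lemma \ref{local}(i), a bundle over $\hat X^2$ is obtained from
\begin{itemize}
\item bundles $\xi_v$ over $U_v$;
\item isomorphisms $a_{uv}\colon\xi_v\to\xi_u|U_v$, which build it over the edges;
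\item homotopy classes of paths $\gamma_{uvw}$ from $a_{uv}a_{vw}$ to $a_{uw}$,
which extend it over the triangles.
\end{itemize}
An isomorphism between two such bundles gives isomorphisms between the $\xi_v$.
Over the edges it then gives deformations of one family $a_{uv}$ into the other.
Such data extend over the triangles exactly when the deformations carry one
family of classes $\gamma_{uvw}$ to the other.

By Lemma \ref{local} we may take $\xi_v=E(\rho_v)$ and
$a_{uv}=\theta_{uv}\times g_{uv}$, where $(\theta\times g)[q,h]=[\theta(q),gh]$.
This is well defined precisely when $\alpha=(\rho_v,g_{uv})$ is a representation.
Since $(\theta\cdot k^\mun)\times g=\theta\times\rho_u(k)^\mun g$, the path
$\Theta_{uvw}\times g_{uv}g_{vw}$ joins $a_{uv}a_{vw}$ to $a_{uw}m_{uvw}$. By Lemma
\ref{local}(ii), choosing $\gamma_{uvw}$ is the same as choosing a homotopy class
of paths from $m_{uvw}$ to $1$ in $Z_w$. So $\alpha$ must be admissible, and
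$\gamma_{uvw}$ corresponds to a lifting $\tilde m_{uvw}$.

By the same lemma, the isomorphisms between the $\xi_v$ may be taken constant.
This gives (M1). The deformations of $a_{uv}$ may be taken of the form
$\theta_{uv}\times g_{uv}b_{uv}(t)$, with $b_{uv}(t)$ a path from $1$ in $Z_v$.
During such a deformation $m_{uvw}$ becomes
$b_{uw}(t)^\mun m_{uvw}\,(g_{vw}^*b_{uv}(t))\,b_{vw}(t)$, and its lifting follows
continuously. This gives (M2). We have proved:

\begin{Lemma}\label{two}
The set $\cale(\hat X^2,G)$ is in bijection with the set of pairs
$(\alpha,\tilde m)$, with $\alpha$ admissible, modulo {\rm(M1)} and {\rm(M2)}.
\end{Lemma}
\end{ccote}

\begin{ccote}{\it The obstruction.}
Let $u<v<w<z$ and $c=g_{uv}g_{vw}g_{wz}$. Substitution in \eqref{eq:m} gives
\begin{align*}
A&:=g_{uz}^\mun\,\rho_u(k_{uvw}k_{uwz})^\mun\,c
   =m_{uwz}\cdot g_{wz}^*m_{uvw},\\
B&:=g_{uz}^\mun\,\rho_u(\varphi_{uv}(k_{vwz})k_{uvz})^\mun\,c
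   =m_{uvz}\,m_{vwz}.
\end{align*}
By \eqref{eq:omega}, $A=\exp(\eta_{uvwz})B$. Therefore $o_{uvwz}\in\pi_1(Z_z)$.

\begin{Lemma}\label{three}
The bundle given by $(\alpha,\tilde m)$ extends over the piece $U_z\times\Delta^3$
of the chain $u<v<w<z$ if and only if $o_{uvwz}$ is trivial.
\end{Lemma}

\begin{proof}
The four increasing edge paths from $u$ to $z$ in $\partial\Delta^3$ are joined
cyclically by homotopies across the four faces. These homotopies sweep out
$\partial\Delta^3$ once. So the clutching loop of the bundle over
$U_z\times\partial\Delta^3$ is formed by two paths from $a_{uv}a_{vw}a_{wz}$ to
$a_{uz}$. One is $\gamma_{uvw}a_{wz}$ followed by $\gamma_{uwz}$. The other is
$a_{uv}\gamma_{vwz}$ followed by $\gamma_{uvz}$.

Each $\gamma$ consists of a path coming from $\Theta$ and a path of constant
automorphisms. For $\zeta\in Z_w$ one has $\zeta\,a_{wz}=a_{wz}\,(g_{wz}^*\zeta)$.
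Up to homotopy, we may therefore run through the $\Theta$-parts first. The two
paths then reach $a_{uz}A$ and $a_{uz}B$. They continue to $a_{uz}$ along the paths
given by the liftings $\tilde m_{uwz}\cdot g_{wz}^*\tilde m_{uvw}$ and
$\tilde m_{uvz}\tilde m_{vwz}$.

By \eqref{eq:path}, the $\Theta$-parts together form a path homotopic to
$t\mapsto a_{uz}\exp(-t\eta_{uvwz})A$. The class of the clutching loop in
$\pi_1(Z_z)$ is thus $o_{uvwz}$, up to a sign fixed by the orientation. By Lemma
\ref{local}, the bundle extends exactly when this class vanishes.
\end{proof}

For a chain $v_0<\dots<v_4$, the values of $o$ on the five faces, carried into
$\pi_1(Z_{v_4})$, are the clutching classes of a single bundle over
$U_{v_4}\times(\Delta^4)^{(2)}$. Their alternating sum vanishes, so $\delta o=0$.
Multiplying $\tilde m$ by $e\in C^2(P;\pi_1Z)$ changes $o_{uvwz}$, in additive
notation, by
$$e_{vwz}-e_{uwz}+e_{uvz}-g_{wz}^*e_{uvw}=(\delta e)_{uvwz}.$$
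Hence $o(\alpha)$ is well defined. By Lemmas \ref{two} and \ref{three}, both moves
take cocycles to cocycles.
\end{ccote}

\begin{proof}[Proof of Theorem A]
Define $\tilde J$ by restriction to $\hat X^2$. By Lemmas \ref{two} and
\ref{three}, $\calh(X,G)$ classifies the bundles over $\hat X^2$ which extend to
$\hat X^3$.

By Lemma \ref{local}, the obstruction to extending an isomorphism over a piece
$U_v\times\Delta^3$ lies in $\pi_2(Z_v)=0$. This proves (i). The obstruction to
extending a bundle over a piece $U_v\times\Delta^4$ also lies in $\pi_2(Z_v)$. So
$\tilde J$ is surjective when $d=4$.

In that case, fix a bundle $\xi$. A bundle with the same image under $\tilde J$ is
isomorphic to $\xi$ over $\hat X^3$. It is therefore obtained by changing the
attaching isomorphisms of the pieces $U_v\times\Delta^4$ by a cochain in
$C^4(P;\pi_3Z)$. Each $e\in C^3(P;\pi_3Z)$ defines an automorphism of
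$\xi|\hat X^3$ which is the identity over $\hat X^2$, and which changes the attaching
isomorphisms by $\pm\delta e$. Cohomologous cochains thus give isomorphic bundles.
This proves (ii).

The first assertion of (iii) follows from the formula for the change of $o$.
Suppose that $o(\alpha)=0$. The liftings which make $(\alpha,\tilde m)$ a cocycle
form a principal homogeneous space under the group of $2$-cocycles of $\pi_1Z$. The
moves (M2) with $\tilde b_{uv}\in\pi_1(Z_v)$ multiply $\tilde m$ by
$\delta\tilde b$. The quotient $T$ by these moves is principal homogeneous under
$H^2(P;\pi_1Z)$.

Any sequence of moves amounts to one move (M1) followed by one move (M2). Those
which fix $\alpha$ come from families $h_v\in Z_v$ with
$(g_{uv}^*h_u)h_v^\mun\in Z_v^0$. Such a family determines $\tilde b$ up to an
element of $C^1(P;\pi_1Z)$, so the group of these families acts on $T$. The action
is affine, with linear part given by conjugation. If all $h_v$ lie in $Z_v^0$, join
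them to $1$. This produces a continuous family of liftings of the same elements
$m_{uvw}$, which must be constant. Hence the action factors through
$H^0(P;\pi_0Z)$.
\end{proof}

\begin{proof}[Proof of Corollary D]
Each $Z_v$ is a product of unitary groups, one for each distinct irreducible
constituent of $\rho_v$, and so is connected. A compatible collection therefore
gives a representation which is admissible and unique up to the two moves. Also
$H^0(P;\pi_0Z)$ is trivial. Now apply Theorem A.
\end{proof}

\section{Proof of Theorem B}\label{S:lin}

In this section $G$ is compact. Two representations are \emph{equivalent} if they
are related by (M1) and (M2), the liftings being ignored. A representation is
\emph{unobstructed} if it is admissible and $o(\alpha)=0$. This depends only on its
equivalence class. By Theorem A, Theorem B follows from the next statement, which
holds for every $d$.

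\begin{Proposition}\label{linear}
The points $([\rho_v])\in\calr(X,G)$ given by unobstructed representations form a
finite union of linear families.
\end{Proposition}

We first sort the representations into finitely many families. We then show that
the obstruction is piecewise affine in each family.

\begin{ccote}{\it Shapes.}
For a compact Lie group $K$, let $C(K)$ be the identity component of the centre of
$K^0$. For $\rho\colon K\to G$, let $S=S(\rho)$ be the identity component of the
centre of the centralizer of $\rho(C(K))$. This torus contains $\rho(C(K))$,
commutes with $Z_\rho$, and is normalized by $\rho(K)$. Being connected,
$\rho(K^0)$ centralizes it.

The \emph{shape} of $\rho$ is the pair $(S,\bar\rho)$, where
$\bar\rho\colon K\to N_G(S)/S$ is induced by $\rho$. The group $G$ acts on shapes by
conjugation. Homomorphisms of the same shape differ by an element of $Z^1(K,S)$.
They have the same centralizer, namely that of $S\rho(K)$.

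For $s\in S$, define $\delta s\in Z^1(K,S)$ by $s\rho s^\mun=(\delta s)\rho$.
Restriction maps $Z^1(K,S)$ to the lattice $\Hom(K^0,S)$, with kernel
$Z^1(\pi_0K,S)$. The first cohomology of a finite group with values in a torus is
finite. So $Z^1(K,S)$ is an abelian Lie group with identity component $\delta(S)$
and a finitely generated group of components.

\begin{Lemma}\label{shape}
\begin{enumerate}
\item For given $K$, there are finitely many conjugacy classes of shapes.
\item The stabilizer in $G$ of the shape of $\rho$ has identity component
$S(\rho)Z_\rho^0$.
\item Let $\varphi\colon H\to K$ be a homomorphism of compact Lie groups. As $\rho$
runs over the homomorphisms of a fixed shape $(S,\bar\rho)$, the shapes of
$\rho\varphi$ lie in finitely many $S$-conjugacy classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subtori of a fixed torus of $G$ have only finitely many centralizers. Indeed,
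after embedding $G$ in a unitary group, the centralizer depends only on which
weights coincide on the subtorus.

(i) By this remark, there are finitely many tori $S(\rho)$ up to conjugacy. The
homomorphism $\bar\rho$ factors through $L=K/C(K)$, whose identity component is
semisimple. Such a group has finitely many representations of each dimension, so
$\Hom(L,N_G(S)/S)$ is compact. The conjugacy classes in this space are open
\cite[Lemma 38.1]{CF}, hence finite in number.

(ii) The stabilizer contains $S$ and $Z_\rho$. An element of its Lie algebra is
fixed by $\rho(K)$ modulo the Lie algebra of $S$. Averaging over $K$ shows that it
lies in the Lie algebra of $SZ_\rho$.

(iii) The tori $\rho\varphi(C(H))$ all lie in the torus $S\cdot\rho\varphi(C(H))$,
which does not depend on $\rho$. So $S(\rho\varphi)$ takes finitely many values.
Fix one value $S'$, attained at $\sigma=\rho_0\varphi$. Any other $\rho\varphi$ with
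this value is $\psi\sigma$, for some $\psi\in Z^1(H,S)$.

On $H^0$, the map $\psi$ is a homomorphism. It kills commutators and sends $C(H)$
into $S\cap S'$. Hence $\psi$ defines a class in the finite group
$H^1(\pi_0H;S/(S\cap S'))$. If $\psi$ and $\psi'$ define the same class, there is
$t\in S$ such that $t^\mun(\psi'\sigma)t$ and $\psi\sigma$ agree modulo $S\cap S'$.
Conjugation by $t$ does not change $\psi'\sigma$ on $H^0$, so it does not change the
associated torus $S'$. Thus $t^\mun(\psi'\sigma)t$ and $\psi\sigma$ have the same
shape.
\end{proof}
\end{ccote}

\begin{ccote}{\it Twisting a representation.}
Let $\alpha=(\rho_v,g_{uv})$ be a representation, and put $S_v=S(\rho_v)$. Consider
families $a=(\chi_v,t_{uv},s_{uv})$ with $\chi_v\in Z^1(K_v,S_v)$, $t_{uv}\in S_u$
and $s_{uv}\in S_v$. Set
$$\alpha^a=(\rho_v^a,\ g_{uv}^a)=(\chi_v\rho_v,\ t_{uv}\,g_{uv}\,s_{uv}).$$
This is a representation exactly when
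$$\big((\delta t_{uv})^\mun\chi_u\big)(\varphi_{uv}(h))
=g_{uv}\,\big((\delta s_{uv})\chi_v\big)(h)\,g_{uv}^\mun
\qquad(u<v,\ h\in K_v).$$
For fixed $h$, both sides are continuous homomorphisms in $a$. The solutions
therefore form an abelian Lie group $\cala$, with finitely generated group of
components. Choose a lattice $\Lambda=\Lambda(\alpha)$ and a homomorphism
$\Lambda\to\cala$ which is onto $\pi_0(\cala)$. We obtain representations
$\alpha^n$, for $n\in\Lambda$.

We keep the notation $Z_v$ for the centralizer of $\rho_v$. Since $Z_v$ commutes
with $S_v$, it is contained in the centralizer of $\rho^n_v$. For the same reason,
$g_{uv}^n$ and $g_{uv}$ induce the same map $Z_u\to Z_v$. Call $n$ \emph{regular} if
$Z_v$ is the whole centralizer of $\rho_v^n$ for every $v$.

\begin{Lemma}\label{finite}
There is a finite set of representations $\alpha$ such that every representation is
equivalent to some $\alpha^n$, with $\alpha$ in this set and $n\in\Lambda(\alpha)$
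regular.
\end{Lemma}

\begin{proof}
By (M1) and Lemma \ref{shape}(i), we may fix the shapes of all the $\rho_v$. The
element $g_{uv}$ conjugates the shape of $\rho_v$ to that of $\rho_u\varphi_{uv}$.
By Parts (iii) and (ii) of the lemma, it lies in one of finitely many double cosets
$S_u\,g\,S_vZ_v^0$. Choose one $\alpha$ for each system of shapes and double cosets
which occurs. After a move (M2), any representation with the same system is
$\alpha^a$ for some $a\in\cala$, and has the centralizers $Z_v$.

Join $a$ by a path in $\cala$ to the image of some $n\in\Lambda$. Along this path,
$\rho_v^a$ varies by conjugation by a path in $S_v$, so its centralizer stays equal
to $Z_v$. Undo this conjugation by (M1). Then only the $g_{uv}$ vary, and they do so
continuously within a coset of $Z_v$. This is a move (M2).
\end{proof}
\end{ccote}

\begin{ccote}\label{vary}{\it Variation of the obstruction.}
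Fix $\alpha$. We mark with a superscript $n$ the quantities attached to $\alpha^n$.
The elements $\chi_v$, $t_{uv}$, $s_{uv}$ below are homomorphic functions of $n$.

The torus $g_{uv}^\mun S_ug_{uv}$ centralizes $\rho_v(K_v^0)$. By the definition of
$S_v$, it therefore commutes with $S_v$. In the same way, for $u<v<w$, the tori
$$(g_{uv}g_{vw})^\mun S_u\,(g_{uv}g_{vw}),\qquad g_{vw}^\mun S_v\,g_{vw},\qquad S_w$$
commute with each other. They generate a torus $T$. Write $k=k_{uvw}$ and
$$\sigma=\rho_u(k)\,t_{uw}^\mun\,\rho_u(k)^\mun\,\chi_u(k)^\mun\,t_{uv}\in S_u .$$
Since $m_{uvw}$ commutes with $S_w$, formula \eqref{eq:m} gives
$m^n_{uvw}=m_{uvw}\,\tau(n)$, where
$$\tau(n)=s_{uw}^\mun\cdot(g_{uv}g_{vw})^\mun\sigma\,(g_{uv}g_{vw})
\cdot g_{vw}^\mun s_{uv}t_{vw}\,g_{vw}\cdot s_{vw}.$$
Thus $\tau$ is a homomorphism $\Lambda\to T$. Both $m^n_{uvw}$ and $m_{uvw}$
centralize $\rho_w^n$, so $\tau(n)$ does too. It also centralizes $S_w$, and hence
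lies in $Z_w$.

Consequently there is a subgroup $\Lambda_0$ of finite index on which every $\tau$
has the form $\exp\circ\,\ell$, with $\ell$ a homomorphism into the Lie algebra of
$T\cap Z_w$. The condition
\begin{equation}\label{eq:adm}
m^n_{uvw}\in Z_w^0\quad\text{for all }u<v<w
\end{equation}
depends only on the coset of $n$ modulo $\Lambda_0$. On a coset $n_0+\Lambda_0$ where
it holds, choose liftings $\tilde m^{n_0}_{uvw}\in\tilde Z_w$, and put
$\tilde m^{n_0+n}_{uvw}=\tilde m^{n_0}_{uvw}\exp\ell(n)$.

On $K_u^0$, the homomorphisms $\chi_u$ and $\rho_u$ commute. It follows that
$$\eta^n_{uvwz}=\eta_{uvwz}+\ell'(n),\qquad
\ell'(n)=\Ad(g_{uz}^\mun)\,d\chi_u(\omega_{uvwz}).$$
Here $t_{uz}$ and $s_{uz}$ drop out, because $S_u$ centralizes $\rho_u^n(K_u^0)$, and
$S_z$ centralizes both terms on the right. These two terms commute. Their sum is
fixed by $\rho^n_z(K_z)$ and by $S_z$, so it lies in the Lie algebra of $Z_z$. Hence
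$\ell'$ is a homomorphism into an abelian subalgebra of that Lie algebra.

Formula \eqref{eq:o}, computed in the fixed groups $\tilde Z_z$, now defines cochains
$o^n\in C^3(P;\pi_1Z)$ for $n\in n_0+\Lambda_0$.

\begin{Lemma}\label{affine}
The set $n_0+\Lambda_0$ is a finite union of cosets on each of which $n\mapsto o^n$
is affine.
\end{Lemma}

\begin{proof}
For $n\in\Lambda_0$, the element $o^{n_0+n}_{uvwz}$ is a fixed word in constants and
in factors $\exp\ell_i(n)$. Each $\ell_i$ is a homomorphism into an abelian subalgebra
of the Lie algebra of $Z_z$. Write $\tilde Z_z=\bbr^c\times L$, with $L$ compact and
semisimple. The $\bbr^c$-component of the word is affine in $n$.

The $L$-component has the form $F(\beta(n))$, where $\beta$ is a homomorphism from
$\Lambda_0$ to a product of tori of $L$, and $F$ is continuous. This component lies in
the finite centre of $L$. So $F$ takes finitely many values on the closure of
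$\beta(\Lambda_0)$, and is constant on each of the finitely many components of that
compact group. The $L$-component is therefore constant on the cosets of a subgroup of
finite index. Intersect these subgroups over all chains $u<v<w<z$.
\end{proof}
\end{ccote}

\begin{proof}[Proof of Proposition \ref{linear}]
Take $\alpha$ in the finite set of Lemma \ref{finite}. Let $\Lambda^*(\alpha)$ be the
set of $n$ for which \eqref{eq:adm} holds and $o^n$ is a coboundary in $C^3(P;\pi_1Z)$.
By Lemma \ref{affine}, it is a finite union of cosets of subgroups of $\Lambda$.

If $n\in\Lambda^*(\alpha)$, we can change the liftings so that $o^n$ is trivial. The
inclusions of the $Z_v$ in the centralizers of the $\rho^n_v$ then carry these liftings
to a cocycle. So $\alpha^n$ is unobstructed, whether or not $n$ is regular. Conversely,
if $n$ is regular and $\alpha^n$ is unobstructed, then $n\in\Lambda^*(\alpha)$.

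By Lemma \ref{finite}, the set in the proposition is therefore the union, over finitely
many $\alpha$, of the sets $\{([\rho_v^n])\mid n\in\Lambda^*(\alpha)\}$. Each coset in
$\Lambda^*(\alpha)$ gives a linear family.
\end{proof}

\section{Proof of Theorem C}\label{S:five}

For an integer vector $y$, we write $y^2$ for the vector of squares of its entries. The
vector with all entries equal to $1$ is $\mathbf 1$.

\begin{ccote}{\it A Diophantine normal form.}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, every recursively
enumerable set $\Omega\subset\bbz$ is the set of values of one unknown $p$ in the integer
solutions of a polynomial equation.

\begin{Lemma}\label{dioph}
There are an integer matrix $A$ with $A\mathbf 1=0$, and an integer vector $t(k)$ which
is an affine function of $k\in\bbz$, such that the system
\begin{equation}\label{eq:sys}
Ay=0,\qquad A(y^2)=2A\,t(k)
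\end{equation}
has an integer solution if and only if $k\in\Omega$.
\end{Lemma}

\begin{proof}
Using $2xy=(x+y)^2-x^2-y^2$ and new unknowns, replace the polynomial equation by affine
linear equations and equations of the form $z=y^2$.

Write $[y]=(y,y^2)\in\bbz^2$. A \emph{row} is an equation $\sum a_i[y_i]=(0,b)$. We start
with the two rows
$$[e]+[e']=(0,2),\qquad [p']-[p]-[e]=(0,2k).$$
The first says that $e=-e'=\pm1$. Rows are unchanged when all unknowns change sign, so we
may assume $e=1$. The second row then says that $p'=p+1$ and $p=k$.

Now let $R=\sum a_i[y_i]=(R_1,R_2)$ and $c\in\bbz$. With new unknowns $x,x',x''$, consider
the rows
\begin{equation}\label{eq:gadget}
\begin{aligned}
{}[x']+[x'']-2[x]&=(0,2),\\
4R+[x']-[x]-(4c+1)[e]&=(0,-4c).
\end{aligned}
\end{equation}
The first says that $x'=x+\epsilon$ and $x''=x-\epsilon$, with $\epsilon=\pm1$. The first
component of the second is $4(R_1-c)+\epsilon-1=0$, which forces $\epsilon=1$ and $R_1=c$.
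Its second component then reads $x=-2R_2$. So \eqref{eq:gadget} imposes $R_1=c$, defines
$x=-2R_2$, and imposes nothing else on the $y_i$.

This expresses any affine linear equation by rows. To express $z=y^2$, introduce an unknown
$\bar y$ and apply \eqref{eq:gadget} with $R=[y]+[\bar y]$ and $c=0$. This gives $x=-4y^2$.
Then impose the linear equation $x+4z=0$.

We obtain a system $A_0y=0$, $A_0(y^2)=b(k)$, which is solvable exactly when $k\in\Omega$.
The vector $b(k)/2$ is integral and affine in $k$. The columns of $e'$, $p'$ and all the
$x',x''$ form a square submatrix of determinant $\pm1$. Hence $b(k)=2A_0t_0(k)$, with $t_0$
integral and affine.

Finally, add one unknown $y_0$ with column $-A_0\mathbf 1$, and put $t=(t_0,0)$. The new
linear equations are $A_0(y-y_0\mathbf 1)=0$. When they hold,
$A_0(y^2-y_0^2\mathbf 1)=A_0((y-y_0\mathbf 1)^2)$. So solvability is unchanged.
\end{proof}
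\end{ccote}

\begin{ccote}\label{branch}{\it Branching from $U(3)$ to $U(2)$.}
Let $H=U(2)\subset U(3)$. The irreducible representations $V_\lambda$ of $U(3)$ are indexed
by triples of integers $\lambda=(l_1>l_2>l_3)$. Their characters are
$\det(x_i^{l_j})/\det(x_i^{3-j})$. Put $x_3=1$ and
$\langle l,l'\rangle=x_1^lx_2^{l'}-x_1^{l'}x_2^l$. The numerator becomes
$$\langle l_2,l_3\rangle-\langle l_1,l_3\rangle+\langle l_1,l_2\rangle ,$$
and the denominator is a non-zero polynomial independent of $\lambda$. The
$\langle l,l'\rangle$ with $l>l'$ are linearly independent. Regard $\lambda$ as an oriented
triangle with vertices in $\bbz$. Then $\sum c_\lambda V_\lambda|_H$ vanishes in the
representation ring $R(H)$ if and only if the chain $\sum c_\lambda\lambda$ is a cycle.

Let $A$ be as in Lemma \ref{dioph}. Take a wedge of circles, one for each row of $A$. For
each column $i$, attach an oriented $2$-cell along a non-empty word whose exponent sum in
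the $j$-th circle is $A_{ji}$. Subdivide this complex simplicially, and label its vertices
by distinct integers. Each triangle $\lambda$ lies in one cell $i(\lambda)$. Let
$\varepsilon_\lambda=\pm1$ compare the orientations of the triangle and the cell.

A chain $\sum\varepsilon_\lambda y_\lambda\lambda$ is a cycle exactly when $y_\lambda$ is
constant on each cell and the resulting cellular chain is a cycle. Therefore
\begin{equation}\label{eq:ker}
\sum_\lambda\varepsilon_\lambda\,y_\lambda\,V_\lambda|_H=0
\iff y_\lambda=y_{i(\lambda)}\ \text{ for a vector $y$ with } Ay=0 .
\end{equation}
Put $V_\pm=\bigoplus_{\varepsilon_\lambda=\pm1}V_\lambda$. These representations are
multiplicity free. Since $A\mathbf 1=0$, they have isomorphic restrictions to $H$. Write this
restriction as $\bigoplus_\mu r_\mu\,\mu$, with $\mu$ irreducible and $r_\mu\ge1$, and let $N$
be its dimension. Define integers $s_\mu(k)$, affine in $k$, by
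$$\sum_\lambda\varepsilon_\lambda\,t_{i(\lambda)}(k)\,V_\lambda|_H=\sum_\mu s_\mu(k)\,\mu .$$
Apply \eqref{eq:ker} to $y_\lambda$ and to $y_\lambda^2-2t_{i(\lambda)}(k)$. We find that
$k\in\Omega$ if and only if there are integers $y_\lambda$ with
\begin{equation}\label{eq:RH}
\sum_\lambda\varepsilon_\lambda\,y_\lambda\,V_\lambda|_H=0,\qquad
\sum_\lambda\varepsilon_\lambda\,y_\lambda^2\,V_\lambda|_H=2\sum_\mu s_\mu(k)\,\mu .
\end{equation}

Suppose that $r_\mu=1$. Then $\mu$ occurs in exactly two of the $V_\lambda$, with opposite
signs, and \eqref{eq:RH} forces $s_\mu(k)=0$. This holds for all $k$ in the infinite set
$\Omega$, so the affine function $s_\mu$ is zero.

We now define two extensions $W_\pm(k)$ of $\bigoplus r_\mu\,\mu$ to $H\times U(1)$. If
$r_\mu=1$, let $U(1)$ act trivially on $\mu$. If $r_\mu\ge2$, let it act on the $r_\mu$ copies
of $\mu$ with weights
$$(s_\mu(k)+1,0,0,\dots,0)\ \text{ in }W_+(k),\qquad
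(s_\mu(k),1,0,\dots,0)\ \text{ in }W_-(k).$$
For every $\mu$, the two lists of weights have the same sum, and their sums of squares differ
by $2s_\mu(k)$.
\end{ccote}

\begin{ccote}{\it The manifold.}
Let $\Pi=U(3)\times U(1)$. Let $V$ be $\bbc^3$ with the standard action of $U(3)$, and let $W$
be $\bbc^3$ with the scalar action of $U(1)$. Write $S(\cdot)$ and $D(\cdot)$ for unit spheres
and discs. The manifolds
$$X_1=S(V\oplus\bbr)\times S(W),\qquad X_2=S(V)\times S(W\oplus\bbr)$$
both have principal isotropy group $H$ and cohomogeneity five. Each is the union of
$S(V)\times S(W)\times I$ and two caps. Let $X$ be their equivariant connected sum along a
principal orbit. It does not depend on $\Omega$.

Thus $X$ is the union of two caps $D(V)\times S(W)$, two caps $S(V)\times D(W)$, and a piece
$X_0=S(V)\times Y$. Here $Y$ is a principal $U(1)$-bundle over the interior connected sum
$$M=(\bbc P^2\times I)\,\#\,(\bbc P^2\times I).$$
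Equivariant vector bundles over these pieces are described as follows.
\begin{itemize}
\item Over $X_0$, they correspond to $H$-vector bundles over $M$, that is, to sums
$\bigoplus\mu\otimes F_\mu$, where the $F_\mu$ are ordinary vector bundles over $M$.
\item The cap $D(V)\times S(W)$ retracts onto $S(W)$. A bundle with isotropy representation
$V_\pm$ is given there by $\bigoplus V_\lambda\otimes\calo(y_\lambda)$, with arbitrary line
bundles $\calo(y_\lambda)$ over $S(W)/U(1)=\bbc P^2$. On the corresponding component of
$\partial M$, it induces $F_\mu=\bigoplus_\lambda[V_\lambda:\mu]\,\calo(y_\lambda)$.
\item The cap $S(V)\times D(W)$ retracts onto an orbit, so a bundle is determined by its
isotropy representation of $H\times U(1)$. On the corresponding component of $\partial M$, the
bundle $F_\mu$ is the sum of the $\calo(j)$, where $j$ runs over the weights of $U(1)$ on the
copies of $\mu$.
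\end{itemize}

\begin{Lemma}\label{extend}
Let $F$ be a complex vector bundle of constant rank over $\partial M$, which is a sum of line
bundles on each of the four components. Then $F$ extends over $M$ if and only if
\begin{enumerate}
\item the sum of the degrees is the same at both ends of each summand $\bbc P^2\times I$, and
\item the four sums of squares of the degrees, with the signs given by the boundary
orientation, add up to zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (i) says that $c_1(F)$ extends over $M$. Condition (ii) says that
$\langle{\rm ch}_2(F),[\partial M]\rangle=0$. So both are necessary.

If (i) holds, $F$ extends over $\bbc P^1\times I$ in each summand. It then extends over the
summand minus an open $5$-ball, which deformation retracts onto
$\bbc P^2\times\partial I\cup\bbc P^1\times I$. By (ii), the two resulting bundles over the
separating sphere $S^4$ have the same ${\rm ch}_2$. Complex vector bundles of a given rank over
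$S^4$ are determined by ${\rm ch}_2$, so the two extensions can be glued.
\end{proof}
\end{ccote}

\begin{proof}[Proof of Theorem C]
Assign $V_+$ and $V_-$ to the two caps of $X_1$, and $W_+(k)$ and $W_-(k)$ to the two caps of
$X_2$. These four representations agree on $H$, and define a point $r_k\in\calr(X,U(N))$. As the
$s_\mu$ are affine, $(r_k)$ is a linear family.

A bundle realizing $r_k$ exists if and only if the $y_\lambda$ can be chosen so that every
$F_\mu$ extends from $\partial M$ to $M$. On the summand coming from $X_2$, condition (i) of Lemma
\ref{extend} holds by construction. On the other summand, it is the coefficient of $\mu$ in the
first equation of \eqref{eq:RH}. For one of the two ways of assigning $W_\pm(k)$ to the caps,
condition (ii) is the coefficient of $\mu$ in the second equation. With this assignment, $r_k$
lies in the image of $J$ if and only if $k\in\Omega$.

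The isotropy groups of $X$ are connected, so their unitary representations are determined by
their weights. Hence $r_k$ belongs to a given linear family exactly when, for some ordering of the
weights, a system of affine linear equations in $(k,n)$ has an integer solution $n$. The set of such
$k$ is a finite union of cosets of subgroups of $\bbz$, and in particular is recursive. Taking
$\Omega$ non-recursive gives the second assertion of the theorem.

For $d>5$, use $X\times S^{d-5}$, with trivial action on the second factor. Since $X$ is an
equivariant retract of this manifold, the same isotropy representations are realized.
\end{proof}

By Proposition \ref{linear}, this also shows that $\tilde J$ need not be surjective when $d\ge5$.
Likewise $\tilde J$ need not be injective when $d=4$: take the trivial group acting on $S^4$, and
$G=SU(2)$. Both ranges in Theorem A are therefore optimal.

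\section{Examples and applications}\label{S:ex}

\begin{ccote}\label{ex:one}{\it Cohomogeneity one.}
Let $X/\Pi$ be an interval, triangulated as one simplex. Then $P=\{-,+,0\}$ with $\pm<0$. There are
no elements $m_{uvw}$, so every compatible collection is realized.

Fix one, normalized so that $\rho_\pm\varphi_{\pm0}=\rho_0$. A cocycle is then a pair of elements
$g_{-0},g_{+0}\in Z_0$. The move (M2) replaces them by their classes in $\pi_0(Z_0)$. The moves (M1)
which fix the $\rho_v$ are given by $h_v\in Z_v$. So $g_{-0}\,g_{+0}^\mun$ identifies the fibre of $J$
with
$$\pi_0(Z_-)\backslash\pi_0(Z_0)/\pi_0(Z_+).$$
This recovers Theorem B of \cite{HH1} and its extension in \cite[\S8]{HH1}, now for any Lie group $G$.
\end{ccote}

\begin{ccote}{\it An infinite fibre in cohomogeneity two.}
Let $\Pi=SO(4)^3$ act on $S^{11}\subset\bbr^4\oplus\bbr^4\oplus\bbr^4$. The orbit space is a triangle,
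and $P$ is the set of non-empty subsets $v$ of $\{1,2,3\}$. The group $K_v$ has factors $SO(3)$ for
$i\in v$ and $SO(4)$ for $i\notin v$.

Let $\rho_v$ be the restriction of $\bbc^4\otimes\bbc^4\otimes\bbc^4$. This collection is realized by a
product bundle. The group $\pi_1(Z_v)$ is the tensor product of one factor $\bbz^2$ for each $i\in v$,
and the maps between these groups are induced by the diagonal $\bbz\to\bbz^2$. Computing with the faces
of the triangle gives
$$H^2(P;\pi_1Z)=(\bbz^2/\bbz)^{\otimes3}\cong\bbz .$$
By Corollary D, infinitely many $(\Pi,U(64))$-bundles over $S^{11}$ have these isotropy
representations. All isotropy groups are semisimple, so the finiteness results of \cite{HH1} do not
extend to cohomogeneity two.
\end{ccote}

\begin{ccote}{\it A non-zero obstruction.}
Let $L_1$ and $L_2$ be the canonical line bundles of the two factors of $\bbr P^2\times\bbr P^2$, with
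Stiefel--Whitney classes $a$ and $b$. Let $X$ be the oriented frame bundle of
$L_1\oplus L_2\oplus(L_1\otimes L_2)$, with $\Pi=SU(2)$ acting through $SO(3)$. Then $d=4$ and every
isotropy group is $\{\pm1\}$.

The inclusion $\{\pm1\}\subset U(1)$ defines a compatible collection. A bundle realizing it would be a
${\rm Spin}^c$-structure on our vector bundle. There is none, because $w_3=ab(a+b)\ne0$. So $o\ne0$, by
Corollary D.

This manifold is special in the sense of J\"anich. The description of bundles over special manifolds by
maps into $BZ_\rho$, given in \S8 of the arXiv version of \cite{HH1}, must therefore be twisted in higher
cohomogeneity. The cohomogeneity one results of that paper are not affected.
\end{ccote}

\end{document}
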